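\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup~\thesection}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\s}{\subseteq}
\newcommand{\gch}{\textsf{GCH}}
\newcommand{\sch}{\textsf{SCH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
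\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Reflection and the failure of SCH]{Reflection and the failure of SCH at $\aleph_\omega$:\\ Below $\Pi^1_1$-subcompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We force $\aleph_\omega$ to be the first failure of $\gch$ while all stationary subsets of $\aleph_{\omega+1}$ reflect, from a hypothesis strictly weaker in consistency strength than one $\kappa^+$-$\Pi^1_1$-subcompact cardinal. For stationary sets of any prescribed bounded cofinality, a measurable subcompact cardinal suffices.
\end{abstract}
\maketitle

\section{Introduction}

The first singular cardinal is a natural place to test how far compactness and incompactness can coexist. Magidor showed in \cite{Mag77} that $\gch$ can first fail at $\aleph_\omega$, and in \cite{Mag82} that all stationary subsets of $\aleph_{\omega+1}$ can reflect. Sharon \cite{Sharon} combined reflection with the failure of the singular cardinals hypothesis ($\sch$) at a large singular cardinal. The theory of $\Sigma$-Prikry forcing then reached $\aleph_\omega$.

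\begin{mthm}[Poveda--Rinot--Sinapova, \cite{PRS}]\label{PRSthm}
Relative to infinitely many supercompact cardinals, the conjunction of the following is consistent:
\begin{enumerate}
\item $\gch$ holds below $\aleph_\omega$;
\item $2^{\aleph_\omega}=\aleph_{\omega+2}$;
\item all stationary subsets of $\aleph_{\omega+1}$ reflect.
\end{enumerate}
\end{mthm}

A second line of work asks how much of the large cardinal hypothesis is needed. Zeman \cite{Zeman} obtained the failure of $\square_{\aleph_\omega}$ from a measurable subcompact cardinal. For reflection, one has the following.

\begin{mthm}[Hayut--Unger, \cite{HU}; Ben-Neria--Hayut--Unger, \cite{BHU}]\label{HUthm}
Clause~(3) is consistent relative to a cardinal $\kappa$ that is $\kappa^+$-$\Pi^1_1$-subcompact. If $\kappa$ also carries a $(\kappa,\kappa^{++})$-extender, then the failure of $\sch$ at $\aleph_\omega$ may be added.
\end{mthm}

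Hayut and Unger compare their argument with Baumgartner's proof of reflection at $\aleph_2$ from a weakly compact cardinal. Harrington and Shelah \cite{HS} reduced that hypothesis to a Mahlo cardinal, and on these grounds it is suggested in \cite{HU} that $\Pi^1_1$-subcompactness is not optimal. The method of \cite{HU}, like its recent extension by Oren \cite{Oren}, starts from reflection at $\kappa^+$ that is indestructible under $\Add(\kappa^+,1)$.

Here we assume no reflection at $\kappa^+$ in the ground model, and no long extender on $\kappa$. We use \emph{reflective subcompactness} (Definition~\ref{rsc}), the analogue for subcompactness of the reflection cardinals of Mekler and Shelah \cite{MS}.

\begin{mainthm}
Suppose that $\kappa$ is measurable and reflectively subcompact. Then there is a forcing extension in which $\kappa=\aleph_\omega$, $(\kappa^+)^V=\aleph_{\omega+1}$, and Clauses (1)--(3) of Theorem~\ref{PRSthm} hold.
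\end{mainthm}

Every $\kappa^+$-$\Pi^1_1$-subcompact cardinal is a limit of cardinals satisfying this hypothesis (Proposition~\ref{weaker}). So the hypothesis is strictly weaker in consistency strength than either hypothesis of Theorem~\ref{HUthm}. For sets of bounded cofinality we get down to Zeman's bound.

\begin{mthm}\label{bounded}
Suppose that $\kappa$ is measurable and subcompact, and $m<\omega$. Then there is a forcing extension in which $\kappa=\aleph_\omega$, $(\kappa^+)^V=\aleph_{\omega+1}$, Clauses (1) and (2) hold, and all stationary subsets of $E^{\aleph_{\omega+1}}_{\le\aleph_m}$ reflect.
\end{mthm}

Section~\ref{sharp} shows that the word ``reflectively'' cannot be deleted from the Main Theorem, and that over an extender model the subcompactness in Theorem~\ref{bounded} is necessary. We do not claim an equiconsistency. Nor do we obtain the finite simultaneous reflection that \cite{HU,BHU} derive from their stronger hypotheses.

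\subsection{Road map}
\begin{itemize}
\item Section~\ref{large} introduces the large cardinal notion.
\item Section~\ref{short} describes a forcing for Clauses (1) and (2). It uses Gitik's method of short extenders, with its types and equivalence of conditions \cite{Git96}, but the extender is taken from the ultrapower by a measure on $\kappa$. The presentation of the measures follows Merimovich \cite{Mer}. Guiding generics are used as in \cite{Git10}.
\item Section~\ref{iteration} defines an iteration that kills non-reflecting sets. Its $\eta$-th coordinate sees only the first $\eta$ coordinates of the preceding forcing. This is what preserves $\kappa^{++}$.
\item Section~\ref{guards} studies small copies of the iteration. As in \cite{HS}, these become closed once certain clubs are supplied from outside. The use of one club for each layer of a Prikry-type forcing comes from \cite{Sharon,PRS}. Lower bounds for long sequences of names, read off from the Prikry sequence, appear in \cite{Oren}, building on \cite{HU}.
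\item Section~\ref{proof} prepares the ground model, produces the required clubs by an induction in the spirit of \cite{MS}, and proves both theorems.
\end{itemize}

\subsection{Notation and conventions}
Stronger conditions are smaller. A poset is $\sigma$-closed if its decreasing sequences of length less than $\sigma$ have lower bounds. The set of limit ordinals below $\mu$ of cofinality $\sigma$ is $E^\mu_\sigma$, and similarly for $E^\mu_{<\sigma}$ and $E^\mu_{\le\sigma}$. A set $S\s\mu$, stationary or not, is \emph{non-reflecting} if $S\cap\delta$ is nonstationary in $\delta$ for every $\delta<\mu$ of uncountable cofinality. We use the following consequence of Shelah's work on approachability.

\begin{fact}[{\cite{Sh79}, \cite[Lemma~4.4]{Sh91}}]\label{shelah}
If $\sigma<\rho$ are regular and uncountable, then a stationary subset of $E^{\rho^+}_{<\sigma}$ remains stationary in the ordinal $(\rho^+)^V$ after any $\sigma$-closed forcing.
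\end{fact}

\section{Reflectively subcompact cardinals}\label{large}

Let $\kappa$ be inaccessible. A \emph{hull} (at $\kappa$) is an $X\prec H(\kappa^+)$ such that $\rho_X:=X\cap\kappa$ is an ordinal below $\kappa$ and the transitive collapse of $X$ is $H(\rho_X^+)$. Let $\pi_X:H(\rho_X^+)\to H(\kappa^+)$ be the inverse of the collapse.

A set of hulls is \emph{stationary} if it contains an elementary substructure of every structure on $H(\kappa^+)$ in a countable language. Equivalently, for each $F:H(\kappa^+)\to H(\kappa^+)$ it has a member closed under $F$. In these terms, $\kappa$ is \emph{subcompact} in the sense of Jensen iff the set of all hulls is stationary.

We recall some standard features of a hull $X$, writing $\rho=\rho_X$ and $\pi=\pi_X$.
\begin{itemize}
\item The map $\pi$ is continuous at the ordinals of cofinality less than $\rho$.
\item The $(\rho,\kappa)$-extender derived from $\pi$ is countably complete, by elementarity, and its ultrapower contains $V_\kappa$. So $\rho$ is $\gamma$-strong for all $\gamma<\kappa$.
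\item The hulls at $\kappa$ that belong to $X$ are the sets $\pi(\bar Y)=\pi[\bar Y]$, for $\bar Y$ a hull at $\rho$.
\end{itemize}

\begin{definition}\label{rsc}
For a set $\cA$ of hulls, $\Tr(\cA)$ is the set of hulls $X$ such that $\pi_X^{-1}[\cA]$ is a stationary set of hulls at $\rho_X$.

An ideal $I$ on the set of hulls is \emph{normal} if it is proper, contains $\{X\mid u\notin X\}$ for each $u\in H(\kappa^+)$, and contains $\{X\mid\exists u\in X\,(X\in\cA_u)\}$ whenever it contains every $\cA_u$. It is a \emph{reflection ideal} if, in addition, $\cA\notin I$ implies $\Tr(\cA)\notin I$.

We call $\kappa$ \emph{reflectively subcompact} if it carries a reflection ideal.
\end{definition}

A normal ideal contains all nonstationary sets, so one exists iff $\kappa$ is subcompact.

Recall from \cite{NS,HU} that $\kappa$ is \emph{$\kappa^+$-$\Pi^1_1$-subcompact} if, for every $A\s H(\kappa^+)$ and every $\Pi^1_1$ sentence $\Phi$ true in $(H(\kappa^+),\in,A)$, some hull $X\prec(H(\kappa^+),\in,A)$ satisfies $(X,\in,A\cap X)\models\Phi$. We say that such an $X$ \emph{reflects} $(A,\Phi)$.

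\begin{prop}\label{weaker}
If $\kappa$ is $\kappa^+$-$\Pi^1_1$-subcompact, then $V_\kappa$ has a proper class of measurable reflectively subcompact cardinals.
\end{prop}
\begin{proof}
Put $\cA\in I$ iff some true pair $(A,\Phi)$ is reflected by no member of $\cA$. Using a universal $\Pi^1_1$ formula, a family of pairs indexed by $H(\kappa^+)$ can be merged into one pair. So $I$ is normal. If $\cA\notin I$, then $\cA$ is stationary. This is a $\Pi^1_1$ statement, so the complement of $\Tr(\cA)$ is in $I$. Thus $\kappa$ is reflectively subcompact.

Each $\rho_X$ is measurable, so it remains to see that reflective subcompactness is $\Pi^1_1$ over $H(\kappa^+)$. Let $J$ be the least family of sets of hulls closed under three rules:
\begin{itemize}
\item if some $u$ belongs to no member of $\cA$, then $\cA\in J$;
\item subsets of diagonal unions of members of $J$ are in $J$;
\item if $\Tr(\cA)\in J$, then $\cA\in J$.
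\end{itemize}
Every reflection ideal includes $J$, and $J$ is one unless it contains the set of all hulls. Membership in $J$ is witnessed by a derivation, that is, a well-founded tree of finite sequences from $H(\kappa^+)$ labeled with sets of hulls according to the rules. A derivation, together with the satisfaction relation of $H(\kappa^+)$, is coded by one subset of $H(\kappa^+)$. Its correctness is first-order, since $H(\kappa^+)$ is closed under $\omega$-sequences. Hence the improperness of $J$ is $\Sigma^1_1$.
\end{proof}

\section{Short extenders forcing with collapses}\label{short}

\begin{setup}
We assume the following.
\begin{itemize}
\item $\kappa$ is measurable and subcompact, $\mu:=\kappa^+$, $\lambda:=\kappa^{++}$, and $m<\omega$.
\item $2^\alpha=\alpha^+$ for all infinite cardinals $\alpha\le\mu$.
\item $j_U:V\to M$ is the ultrapower by a normal measure on $\kappa$.
\item $\iota:M\to M'$ is an extender ultrapower formed in $M$, with critical point $\theta\in(\kappa,j_U(\kappa))$, such that $M'$ includes $V^M_{\theta+\omega}$ and is closed under $\theta$-sequences in $M$.
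\item $j:=\iota\circ j_U$ and $\chi_n:=(\theta^{+n+3})^M$.
\end{itemize}
\end{setup}

Such an $\iota$ exists by elementarity, as $\kappa$ is a limit of cardinals that are strong in $V_\kappa$. Both $M$ and $M'$ are closed under $\kappa$-sequences in $V$, and $|\chi_n|=\mu$.

\subsection{Measures, guides and types}
A \emph{node} is a pair $v=(\nu,\tau)$ of inaccessibles with $\nu<\tau<\kappa$. Let $D$ be the measure on nodes derived from $j$ and $(\kappa,\theta)$. Put
\[\mathbb C_n(v):=\Col(\nu^+,{<}\tau)\times\Col(\tau^{+n+4},{<}\kappa).\]

For $d\in[\lambda]^{\le\kappa}$, let $\Ob_n(d)$ be the set of \emph{objects} $x=(v_x,e_x)$, where $v_x=(\nu_x,\tau_x)$ is a node and $e_x$ is a partial function from $d$ to $\tau_x^{+n+3}$ of size at most $\nu_x$. This set has size $\kappa$. Write $x\res d':=(v_x,e_x\res d')$. A subset of $\Ob_n(d)$ is \emph{thin} if it has at most $\tau^{+n+3}$ members over each node $(\nu,\tau)$.

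For a strictly increasing partial function $a$ from $d$ to $\chi_n$, put
\[U_n(a):=\{A\s\Ob_n(d)\mid((\kappa,\theta),\{(j(\alpha),a(\alpha))\mid\alpha\in\dom a\})\in j(A)\}.\]
This is a $\kappa$-complete ultrafilter. It projects to $D$ under $x\mapsto v_x$, and to $U_n(a\res d')$ under $x\mapsto x\res d'$. It is \emph{normal}, in the sense that any function sending almost every $x$ into $V_{\nu_x}$ is constant almost everywhere. It contains a thin set: fix a surjection $\varphi$ from $\kappa$ onto $\dom a$ and require $\dom e_x=\varphi[\nu_x]$ (or $e_x=\emptyset$, if $a=\emptyset$).

\begin{lemma}\label{guides}
For each $n$ there is a family $\mathcal K_n$ of functions $F$ on the nodes, with $F(v)\in\mathbb C_n(v)$, containing the trivial function and such that:
\begin{enumerate}
\item any $\kappa$ members of $\mathcal K_n$ have a lower bound modulo $D$ in $\mathcal K_n$;
\item given $a$ as above and dense open sets $E_x\s\mathbb C_n(v_x)$, some $F\in\mathcal K_n$ satisfies $F(v_x)\in E_x$ for $U_n(a)$-almost all $x$.
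\end{enumerate}
\end{lemma}
\begin{proof}
Consider $\Col(\kappa^+,{<}\theta)$ in $M$, and $[v\mapsto\Col(\tau^{+n+4},{<}\kappa)]_D$ in $\Ult(V,D)$. As seen from $V$, each is $\mu$-closed and has only $\mu$ maximal antichains in its model. So there are filters $K^0,K^1\in V$ generic for them over these models. Let $\mathcal K_n$ consist of all $F=(F^0,F^1)$ with $j(F^0)(\kappa,\theta)\in K^0$ and $[F^1]_D\in K^1$. Every member of $K^0$ is represented in this way, because it is fixed by $\iota$. Both filters are $\mu$-directed, which gives (1).

For (2), fix a thin $A\in U_n(a)$. Given a node $v$, consider those $c^1$ such that $\{c^0\mid(c^0,c^1)\in E_x\}$ is dense for every $x\in A$ over $v$. By $\tau^{+n+4}$-closure, they form a dense set. Choose $F^1$ with $[F^1]_D\in K^1$ that lands in these sets. Now $x\mapsto\{c^0\mid(c^0,F^1(v_x))\in E_x\}$ represents, in $M'\s M$, a dense subset of $\Col(\kappa^+,{<}\theta)^M$. Let $F^0$ represent a member of $K^0$ in that set.
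\end{proof}

Fix $n$ and work in $M$. We define equivalence relations $\equiv_k$ on $[\chi_n]^{\le\kappa}$ and sets $O^n_k\s\chi_n$. Equivalent sets will have the same order type, and ``the isomorphism'' means the order isomorphism.
\begin{itemize}
\item $O^n_0:=\chi_n$, and $b\equiv_0b'$ iff $(\theta,b)$ and $(\theta,b')$ belong to $\iota(B)$ for the same sets $B\s V_\theta$.
\item $\gamma\in O^n_{k+1}$ iff $\gamma\in O^n_k$ and, whenever $b\s c\cap\gamma$, there is $c'\s\gamma$ with $c\equiv_kc'$ such that the isomorphism fixes $b$ pointwise.
\item $b\equiv_{k+1}b'$ iff $b\equiv_kb'$, the isomorphism preserves membership and non-membership in $O^n_{k+1}$, and the following holds, also with $b,b'$ exchanged: for each $c\supseteq b$ there is $c'\supseteq b'$ with $c\equiv_kc'$ such that the isomorphism maps $b$ onto $b'$.
\end{itemize}
For increasing functions, $a\equiv_ka'$ means that $\dom a=\dom a'$ and $\ran a\equiv_k\ran a'$.

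\begin{lemma}\label{types}\hfill
\begin{enumerate}
\item If $a\equiv_0a'$, then $U_n(a)=U_n(a')$.
\item If $a\equiv_ka'$, then $a\res d\equiv_ka'\res d$ for every $d$.
\item $O^n_{n+1}$ is unbounded in $\chi_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $e:=j_U[\dom a]$ is in $M$, and $\iota(e)=j[\dom a]$. Given $A$, let $B$ be the set of $(\tau,b)\in V_\theta^M$ for which there is an isomorphism $h:e\to b$ with $((\kappa,\tau),h)\in j_U(A)$. Then $A\in U_n(a)$ iff $(\theta,\ran a)\in\iota(B)$, and likewise for $a'$.

(2) Use induction on $k$; the case $k=0$ is clear. To match a set $c\supseteq\ran(a\res d)$, match $c\cup\ran a$ and apply the induction hypothesis.

(3) Work in $M$. A $\equiv_{k+1}$-class is determined by a $\equiv_k$-class, a set of positions, and a set of pairs each consisting of a $\equiv_k$-class and a set of positions. So, inductively, $\equiv_k$ has at most $\theta^{+k+2}$ classes. Let $k\le n$. For each $b$, choose one $c\supseteq b$ for each realizable pair (class of $c$, position of $b$ in $c$). The chosen sets have a common bound below $\chi_n$. As $|\gamma|^\kappa<\chi_n$ for $\gamma<\chi_n$, it follows by induction on $k$ that $O^n_{k+1}$ contains all points of cofinality $\kappa^+$ of some club.
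\end{proof}

\subsection{The forcing}
A \emph{lower part} of \emph{length} $\ell$ is a sequence
\[s=\langle c_{-1},v_0,c_0,\dots,v_{\ell-1},c_{\ell-1}\rangle,\]
where $c_{-1}\in\Col(\aleph_{m+1},{<}\kappa)$, each $v_n=(\nu_n,\tau_n)$ is a node, $c_n\in\mathbb C_n(v_n)$, and all entries preceding $v_n$ lie in $V_{\nu_n}$. The lower parts with the same nodes as $s$ form the poset $\mathbb B_s\times\Col(\sigma(s),{<}\kappa)$, where $\sigma(s):=\tau_{\ell-1}^{+\ell+3}$ and $\mathbb B_s$ is
\[\Col(\aleph_{m+1},{<}\nu_0)\times\Col(\nu_0^+,{<}\tau_0)\times\Col(\tau_0^{+4},{<}\nu_1)\times\dots\times\Col(\nu_{\ell-1}^+,{<}\tau_{\ell-1}).\]
For $\ell=0$, $\mathbb B_s$ is trivial and $\sigma(s):=\aleph_{m+1}$. In all cases $|\mathbb B_s|<\sigma(s)$.

\begin{definition}
A condition in $\PP$ is a tuple $p=(s,d,f,\langle a_n,A_n,F_n\mid\ell\le n<\omega\rangle)$ such that:
\begin{enumerate}
\item $s$ is a lower part of length $\ell=\ell(p)$, $d\in[\lambda]^{\le\kappa}$, and $f:d\times\omega\to\kappa$;
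\item $a_n$ is a strictly increasing partial function from $d$ to $\chi_n$;
\item for all $\alpha\in d$ and $k<\omega$, for all large $n$, $a_n(\alpha)$ is defined and lies in $O^n_k$;
\item $F_n\in\mathcal K_n$, $A_n\in U_n(a_n)$, and $s\in V_{\nu_x}$ for all $x\in A_n$.
\end{enumerate}

Write $p'\le^0p$ if $s'=s$, $f'\supseteq f$, and for all $n\ge\ell$ we have $a'_n\res d=a_n$, and $x\res d\in A_n$ and $F'_n(v_x)\le F_n(v_x)$ for all $x\in A'_n$.

A \emph{stem} for $p$, of length $\ell'\ge\ell$, is a pair $z=(s',\langle x_n\mid\ell\le n<\ell'\rangle)$. Here $s'$ is a lower part of length $\ell'$ that begins with the nodes of $s$ and with extensions of the collapse conditions of $s$. For $\ell\le n<\ell'$ we require $x_n\in A_n$, $v'_n=v_{x_n}$ and $c'_n\le F_n(v_{x_n})$. The condition $p\cat z$ results from $p$ by these changes:
\begin{itemize}
\item replace $s$ by $s'$ and discard the triples of index below $\ell'$;
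\item replace $f(\alpha,n)$ by $e_{x_n}(\alpha)$ wherever the latter is defined;
\item keep in each remaining $A_n$ only the $x$ with $s'\in V_{\nu_x}$.
\end{itemize}
Finally, $p'\le p$ iff $p'\le^0p\cat z$ for some stem $z$.
\end{definition}

If $p'\le^0p$ and $z$ is a stem for $p'$, then $p'\cat z\le^0p\cat(z\res d^p)$. Hence $\le$ is transitive. Each condition has $\kappa$ many stems.

Call $p$ \emph{full} if each $A_n$ is as large as Clause~(4) allows and each $F_n$ is trivial. A $\le^0$-decreasing sequence of at most $\kappa$ full conditions has a full $\le^0$-lower bound, its \emph{union}, formed by taking unions of the components $d$, $f$ and $a_n$.

A \emph{shrinking} of $p$ is a $p'\le^0p$ with $d^{p'}=d^p$.

\begin{lemma}\label{shrink}\hfill
\begin{enumerate}
\item Fewer than $\kappa$ shrinkings of $p$ have a common shrinking.
\item Given shrinkings $p^y$ of $p$ for $y\in V_\kappa$, there is a shrinking $p^*$ such that $x\in A^y_n$ and $F^*_n(v_x)\le F^y_n(v_x)$ whenever $x\in A^*_n$ and $y\in V_{\nu_x}$.
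\item Suppose that the sets $A_n^p$ are thin, and $p_z$ is a shrinking of $p\cat z$ for each stem $z$. Then $p$ has a shrinking $p^*$ with $p^*\cat z\le^0p_z$ for every stem $z$ for $p^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clauses (1) and (2) follow from Lemma~\ref{guides}(1), completeness and normality. In (3), each lower part $y$ occurs in fewer than $\kappa$ stems $z$. Let the sets and guides of $p^y$ refine those of all the corresponding $p_z$, and apply (2).
\end{proof}

\subsection{The chain condition}
Following Gitik, write $p\sim p'$ if $p$ and $p'$ differ only in the functions $a_n$, we have $a_n\equiv_0a'_n$ for all $n$, and for each $k$ we have $a_n\equiv_ka'_n$ for all large $n$. Let $\preceq$ be the transitive closure of ${\le}\cup{\sim}$.

For $\xi\le\lambda$, let $\PP_\xi$ be $\{p\mid d^p\s\xi\}$, \emph{ordered by $\preceq$}. The symbol $\PP$ always refers to $\le$. Let $p\res\xi$ be the result of restricting $d$, $f$, the $a_n$ and the members of the $A_n$ to $\xi$. Then $p\le p\res\xi$. Restriction preserves $\le$, and it preserves $\sim$ by Lemma~\ref{types}(2).

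\begin{lemma}\label{projection}
If $r\in\PP_\xi$ and $r\preceq p\res\xi$, then there is $p^*\le p$ with $p^*\res\xi\preceq r$. So restriction projects both $\PP$ and $\PP_\lambda$ to $\PP_\xi$.
\end{lemma}
\begin{proof}
Suppose first that $r\le p\sim p'$. After lengthening $r$, there are $k_n\to\infty$ with $a^p_n\equiv_{k_n+1}a^{p'}_n$ for all $n\ge\ell(r)$. Choose $a'_n\equiv_{k_n}a^r_n$ with $a'_n\res d^p=a_n^{p'}$. Substituting these in $r$ gives a condition $r'\sim r$ with $r'\le p'$. By induction on the length of a chain witnessing $r\preceq p$, this proves the case $\xi=\lambda$.

In general, we may therefore assume $r\le p\res\xi$, and also that $\alpha:=\min(d^p\setminus\xi)$ exists. After lengthening $r$, there are $k_n\to\infty$ with $a_n^p(\alpha)\in O^n_{k_n+1}$ for all $n\ge\ell(r)$. The stem witnessing $r\le p\res\xi$ is the restriction of a stem for $p$. Extending $p$ by the latter, assume $r\le^0p\res\xi$.

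By the definition of $O^n_{k_n+1}$, there is $a^*_n\equiv_{k_n}a^r_n$ that extends $a^p_n\res\xi$ and has range below $a^p_n(\alpha)$. Substituting these in $r$ gives $r^*\sim r$. Let $p^*$ have the lower part and the guides of $r$, the functions $f^r\cup f^p$ and $a^*_n\cup a^p_n$, and the sets
\[\{x\in\Ob_n(d^r\cup d^p)\mid x\res d^r\in A^r_n\text{ and }x\res d^p\in A^p_n\}.\]
Then $p^*\le p$ and $p^*\res\xi\le r^*$.
\end{proof}

For a $\PP$-generic $G$, let $G_\xi$ be the induced $\PP_\xi$-generic, and put $W_\xi:=V[G_\xi]$. Thus $p$ forces a statement about $G_\xi$ iff $p\res\xi$ forces it in $\PP_\xi$. The generic nodes $(\nu_n,\tau_n)$ and the induced generics for the posets $\mathbb B_s$ belong to $W_0$.

\begin{cor}\label{cc}
$|\PP_\xi|\le\mu$ for $\xi<\lambda$. The poset $\PP_\lambda$ is $\lambda$-cc and adds $\lambda$ many functions from $\omega$ to $\kappa$.
\end{cor}
\begin{proof}
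The first assertion follows from $\mu^\kappa=\mu$. Given conditions $p_\gamma$ for $\gamma\in E^\lambda_\mu$, Fodor's lemma gives $\gamma<\gamma'$ with $p_\gamma\res\gamma=p_{\gamma'}\res\gamma'$ and $p_\gamma\in\PP_{\gamma'}$. By Lemma~\ref{projection}, these two conditions are compatible.

By Lemma~\ref{types}(3), any ordinal above $d^p$ can be added to $d^p$. So for $\lambda$ many $\alpha$ we may define $t_\alpha(n):=f^p(\alpha,n)$, where $p\in G_\lambda$, $\alpha\in d^p$ and $n<\ell(p)$. If $\alpha<\beta$ are in $d^p$ and $n$ is large, then $e_x(\alpha)<e_x(\beta)$ for almost all $x\in A_n^p$. By density, $t_\alpha\ne t_\beta$.
\end{proof}

\section{Killing non-reflecting sets}\label{iteration}

\begin{setup}
We keep Setup~\ref{short}, and fix a set $\Gamma$ of limit ordinals below $\mu$.
\end{setup}

A \emph{term} $q$ consists of a \emph{height} $\beta^q<\mu$, a domain $\dom q\in[\lambda]^{\le\kappa}$ and, for each $\eta\in\dom q$, a nice $\PP_\eta$-name $q(\eta)$ for a subset of $\beta^q$ that is closed in $\mu$. Evaluating the names gives the \emph{value} $(\beta^q,c)$ of $q$. Inside forcing statements, a term stands for its value.

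\begin{definition}
By recursion on $\xi\le\lambda$, we fix $\PP_\xi$-names for a poset $\QQ_\xi\in W_\xi$ and, if $\xi<\lambda$, for a $\QQ_\xi$-name $\dot S_\xi\in W_\xi$ for a non-reflecting subset of $\Gamma$. The choice of $\dot S_\xi$ is arbitrary until Subsection~\ref{final}.

The poset $\QQ_\xi$ consists of the values $(\beta,c)$ of terms with domain included in $\xi$ such that, for each $\eta\in\dom c$, the pair $(\beta,c\res\eta)$ is in $\QQ_\eta$ and forces $c(\eta)\cap\dot S_\eta=\emptyset$. We let $(\beta',c')\le(\beta,c)$ iff $\beta'\ge\beta$, $\dom c'\supseteq\dom c$, and $c'(\eta)\cap\beta=c(\eta)$ for all $\eta\in\dom c$.
\end{definition}

Note that $\QQ_{\eta+1}$ already belongs to $W_\eta$. Raising the height and adding empty coordinates produces an extension. If $(\beta,c)\in\QQ_\xi$ and $(\beta',c')\le(\beta,c\res\eta)$ in $\QQ_\eta$, then $(\beta',c'\cup c\res[\eta,\xi))$ is a common extension in $\QQ_\xi$. So $\QQ_\eta$ is a regular suborder of $\QQ_\xi$.

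We need two operations on terms.
\begin{itemize}
\item Let $\gamma<\kappa$ be a limit ordinal, and let $q_i$ ($i<\gamma$) have strictly increasing heights with supremum $\alpha$. The term $\lim_iq_i$ has height $\alpha+1$ and domain $\bigcup_i\dom q_i$. At $\eta$ it names the closure of $\bigcup_iq_i(\eta)$. If the values of the $q_i$ decrease, then taking this closure adds at most the point $\alpha$.
\item Let $q_\nu$ be a term for each inaccessible $\nu<\kappa$. The term $q_{\dot\nu_n}$ has height $\sup_\nu\beta^{q_\nu}$ and domain $\bigcup_\nu\dom q_\nu$. At $\eta$ it names $q_{\nu_n}(\eta)$, or $\emptyset$ if that is undefined, where $\nu_n$ comes from the $n$-th generic node. If the value of $q_{\nu_n}$ is a condition, then the value of $q_{\dot\nu_n}$ extends it.
\end{itemize}

Let $\RR_\xi$ be the set of pairs $(p,q)$, with $p\in\PP$ and $q$ a term, such that $p\Vdash q\in\QQ_\xi$. It is ordered as a dense subset of $\PP*\QQ_\xi$. Our final forcing will be $\PP_\lambda*\QQ_\lambda$, which is a projection of $\RR_\lambda$.

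For $r=(p,q)$, put $r\res\eta:=(p,q\res\eta)$, $r\cat z:=(p\cat z,q)$, $\beta^r:=\beta^q$ and $\dom r:=\dom q$. Lower parts, lengths, stems and fullness refer to $p$. A shrinking of $r$ shrinks $p$ and keeps $q$. Write $r'\le^0r$ if $r'\le r$ and the lower parts agree. Every extension of $r$ is $\le^0r\cat z$ for some stem $z$.

Write $r'\lesssim r$ if some shrinking of $r'$ is $\le^0r$. In that case, every shrinking of $r$ is extended by a shrinking of $r'$. In particular, $\lesssim$ is transitive.

\begin{lemma}[Mixing]\label{mixing}
Let $w\in\RR_\xi$ be full, $z$ a stem for $w$, and $r\lesssim w\cat z$ in $\RR_\xi$. Then there is a full $u\le^0w$ in $\RR_\xi$ with $u\cat z\lesssim r$. In particular, for every $r\in\RR_\xi$ there is a full $u\lesssim r$.
\end{lemma}
\begin{proof}
Write $w=(p,q)$ and $r=(p',q')$, and assume $r\le^0w\cat z$. Let $p^+$ be the full condition with the lower part of $p$ and domain $d^{p'}$ defined as follows. Its function $f$ agrees with $f^p$ on $d^p\times\omega$ and with $f^{p'}$ elsewhere. Its function $a_n$ is $a^p_n$ for $n<\ell(p')$, and $a_n^{p'}$ otherwise. Then $p^+\le^0p$, and $p'$ is a shrinking of $p^+\cat z$.

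Let $q^+$ have the height and domain of $q'$. At $\eta$, let it name $q'(\eta)$ if $p'\res\eta\in G_\eta$, and otherwise $q(\eta)$, read as $\emptyset$ if undefined. This is a term, and $p'\Vdash q^+=q'$.

It remains to see that $p$ forces $q^+$ to be a condition below $q$. Let $p\in G$. The ordinals $\eta$ with $p'\res\eta\in G_\eta$ form an initial segment. For $\eta$ in this segment, $q^+\res(\eta+1)$ and $q'\res(\eta+1)$ have the same value. That this value lies in $\QQ_{\eta+1}$ and extends $q\res(\eta+1)$ is a statement about $G_\eta$ forced by $p'$. So it is forced by $p'\res\eta$, and it is true. Past the segment, $q^+$ copies $q$, apart from empty coordinates. Hence $u:=(p^+,q^+)$ works.

For the last assertion, let $w$ be the weakest condition with the lower part of $r$.
\end{proof}

\begin{definition}
A subset of $\RR_\xi$ is \emph{ample} if it is open and dense with respect to $\lesssim$. We say that $\RR_\xi$ has \emph{fusion} if, given ample sets $D_t$ ($t<\kappa$) and a full $w$, there is a full $u\le^0w$ with $u\cat z\in D_t$ for all $t$ and all stems $z$ for $u$.
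\end{definition}

\begin{lemma}\label{preserve}
Suppose that $\RR_\xi$ has fusion. Then in its generic extensions:
\begin{enumerate}
\item $\mu$ is regular;
\item each bounded subset of $\kappa$ is added by the generic for some $\mathbb B_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be a condition and $\dot h$ a name for a function from $\kappa$ to $\mu$. Let $D_t$ be the set of $r'$ such that either some shrinking of $r'$ decides $\dot h(t)$, or no $r''\lesssim r'$ does. These sets are ample. Take a full $w=(p,q)\lesssim r$ with $w\cat z\in D_t$ for all $t$ and $z$.

Let $Z_t$ be the set of stems $z$ such that a shrinking of $w\cat z$ decides $\dot h(t)$. The value decided depends only on $t$ and $z$. If $r'\le^0w\cat z$ decides $\dot h(t)$, then $z\in Z_t$, with the same value. So $w$ leaves at most $\kappa$ possible values for $\dot h$. This proves (1).

For (2), let $\dot h$ be a characteristic function. Fix a shrinking $p^0$ of $p$ with thin sets and trivial guides, and consider only stems for $p^0$. A \emph{strengthening} of a stem has the same objects and stronger collapse conditions. Each $Z_t$ is closed under strengthening.

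\begin{claim}
Every stem has a strengthening in $Z_t$.
\end{claim}
\begin{proof}
Call a counterexample \emph{dead}, and let $z$ be dead, of length $n$. Write $z'\cat\langle x,c\rangle$ for the result of appending an object $x$ and $c\in\mathbb C_n(v_x)$ to $z'$. Let $E_x$ be the set of $c$ with this property: for each strengthening $z'$ of $z$ with lower part in $V_{\nu_x}$, either $z'\cat\langle x,c\rangle\in Z_t$, or there is no $c'\le c$ with $z'\cat\langle x,c'\rangle\in Z_t$. By $\nu_x^+$-closure, $E_x$ is dense open. Take $F$ as in Lemma~\ref{guides}(2).

Suppose that $z\cat\langle x,F(v_x)\rangle$ is not dead for almost all $x$. By the choice of $F$ and normality, there is a single strengthening $z'$ of $z$ such that $z'\cat\langle x,F(v_x)\rangle\in Z_t$ for almost all $x$, always with the same value. Shrink $p^0\cat z'$ at level $n$ to these $x$ and to $F$, and apply Lemma~\ref{shrink}(3). We get a shrinking of $w\cat z'$ all of whose extensions of length greater than $n$ force that value. So $z'\in Z_t$, a contradiction.

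Thus, for each dead $z$, the condition $p^0\cat z$ has a shrinking that allows only dead stems at the next step. Fix a dead $z_0$. By Lemma~\ref{shrink}(3) and induction on length, $p^0\cat z_0$ has a shrinking $p^*$ that allows only dead stems. Then no extension of $(p^*,q)$ decides $\dot h(t)$, which is absurd.
\end{proof}

Suppose that $r$ forces $\dot h$ to vanish from $\gamma<\kappa$ on. We may assume that the lower part $s=(b_0,c_0)\in\mathbb B_s\times\Col(\sigma(s),{<}\kappa)$ of $r$ has $\sigma(s)>\gamma$. The stems without objects are the extensions of $(b_0,c_0)$ in this product. By the claim and $\sigma(s)$-closure, there is $c\le c_0$ such that $\{b\mid(b,c)\in Z_t\}$ is dense below $b_0$ for every $t<\gamma$. Combining fewer than $\kappa$ shrinkings, we find a shrinking $r^*\le r$ of $w\cat(b_0,c)$ such that $r^*\cat(b,c)$ decides $\dot h(t)$ whenever $t<\gamma$ and $(b,c)\in Z_t$. So $r^*$ forces that $\dot h$ is computable from the generic for $\mathbb B_s$.
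\end{proof}

\section{Guards}\label{guards}

\begin{setup}
Let $\Theta$ be a large regular cardinal. We assume the following.
\begin{itemize}
\item $\pi:N\to H(\Theta)$ is elementary, with critical point $\rho$ and $\pi(\rho)=\kappa$.
\item $N$ is transitive, has size $\rho^+$, and is closed under $\rho$-sequences.
\item The range of $\pi$ contains the systems of measures, guides, posets and names defined above.
\end{itemize}
\end{setup}

We write $\bar\RR_\xi$, for $\xi\le\pi^{-1}(\lambda)$, for the posets of $N$. In this section, conditions, names and forcing are those of $N$, so $\rho$ and $\rho^+$ take the places of $\kappa$ and $\mu$. Our recursions take place in $V$. By closure, the sequences of length at most $\rho$ that they produce belong to $N$.

\begin{definition}
A \emph{guard} for $\eta$ is a function $C\in V$ from $\bar\RR_\eta$ to the closed subsets of $\rho^+$ such that:
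\begin{enumerate}
\item[(a)] if $r'\lesssim r$, then $C(r')\supseteq C(r)$;
\item[(b)] for all $r$ and $\beta<\rho^+$, there is $r'\lesssim r$ with $C(r')\not\s\beta$;
\item[(c)] if $r$ has lower part $s$, $r\Vdash\alpha\in\dot S_\eta$ and $\cf(\alpha)<\sigma(s)$, then $\alpha\notin C(r)$.
\end{enumerate}
\end{definition}

For the rest of the section, fix $\xi\le\pi^{-1}(\lambda)$ and a guard $C_\eta$ for each $\eta<\xi$.

Say that $r$ \emph{$n$-secures $\eta$ above $\beta$} if $C_\eta(r')\cap[\beta,\beta^r)\ne\emptyset$ for every $r'\le r\res\eta$ in $\bar\RR_\eta$ of length at most $n$. If this holds for all $n$, then $r$ \emph{secures} $\eta$ above $\beta$. These properties depend only on $r\res\eta$, and pass to extensions of $r$.

For full conditions, write $u\lhd w$ if $u\lesssim w$, $\beta^u>\beta^w$, and $u$ secures each $\eta\in\dom w$ above $\beta^w$. For full conditions, $u\lhd w'\lesssim w$ implies $u\lhd w$. In particular, $\lhd$ is transitive.

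\begin{lemma}\label{limit}
Let $\gamma<\rho$ be a limit ordinal, and let $r_i=(p_i,q_i)\in\bar\RR_\xi$ ($i<\gamma$) have strictly increasing heights $\beta_i$. Suppose that $p$ extends every $p_i$ and forces the $q_i$ to decrease. Suppose also that each $\eta\in\bigcup_i\dom q_i$ satisfies one of the following:
\begin{itemize}
\item $q_i(\eta)$ is eventually constant;
\item for all $n$ and $i$, some $r_{i'}$ $n$-secures $\eta$ above $\beta_i$.
\end{itemize}
Then $r:=(p,\lim_iq_i)$ is a condition extending every $r_i$.
\end{lemma}
\begin{proof}
Put $\alpha:=\sup_i\beta_i$. We show by induction on $\eta$ that $r\res\eta$ is a condition below every $r_i\res\eta$. The only point to check is that $r\res\eta\Vdash\alpha\notin\dot S_\eta$ when $\eta$ is of the second kind. Suppose that $r'\le r\res\eta$ forces $\alpha\in\dot S_\eta$. As $\cf(\alpha)<\rho$, we may lengthen $r'$ until its lower part $s$ has $\sigma(s)>\cf(\alpha)$. By the hypothesis for $n=\ell(r')$, the closed set $C_\eta(r')$ is unbounded in $\alpha$. So it contains $\alpha$, contrary to (c).
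\end{proof}

For $\eta\le\xi$, let $(\star_\eta)$ assert that for every full $w\in\bar\RR_\eta$ there is a full $u\in\bar\RR_\eta$ with $u\le^0w$ and $u\lhd w$.

\begin{lemma}\label{diagonal}
For each $t<\rho$, let $\eta_t\le\xi$ satisfy $(\star_{\eta_t})$, and let $D_t\in V$ be an ample subset of $\bar\RR_{\eta_t}$. Let $w\in\bar\RR_\xi$ be full and $n\ge\ell(w)$. Then there is a full $u\le^0w$ in $\bar\RR_\xi$ such that $(u\cat z)\res\eta_t\in D_t$ for all $t$ and all stems $z$ for $u$ of length at most $n$.
\end{lemma}
\begin{proof}
We build a $\le^0$-decreasing sequence of full conditions $w_i=(p_i,q_i)$, for $i<\rho$, with $w_0=w$. Stage $i$ treats a pair $(t,z)$, where $z$ is a stem for $w_i$. By bookkeeping, every pair that ever becomes available is treated.

At stage $i$, put $\eta:=\eta_t$ and pick $r\lesssim(w_i\cat z)\res\eta$ in $D_t$. By Lemma~\ref{mixing} followed by $(\star_\eta)$, there is a full $w'\le^0w_i\res\eta$ in $\bar\RR_\eta$ with $w'\cat z\lesssim r$ and $w'\lhd w_i\res\eta$. Let $w_{i+1}$ be $w'$ together with the coordinates of $q_i$ from $\eta$ on.

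At a limit $\gamma<\rho$, take the union of the $p_i$ and the limit of the $q_i$. Lemma~\ref{limit} applies. Indeed, a coordinate that lies below the ordinal $\eta_t$ of cofinally many stages is secured cofinally often. Any other coordinate is eventually constant.

Let $p$ be the union of all the $p_i$, and $u:=(p,q_{\dot\nu_n})$. This is a full condition with $u\le^0w$. Let $t<\rho$, and let $z$ be a stem for $u$ of length at most $n$. The objects of $z$ have size less than $\rho$, so $(t,z)$ was treated at some stage $i$. We can shrink $u\cat z$ at level $n$ to force $\dot\nu_n>i$. Hence $u\cat z\lesssim w_{i+1}\cat z$, and so $(u\cat z)\res\eta_t\in D_t$.
\end{proof}

\begin{lemma}\label{fusion}
The assertion $(\star_\xi)$ holds, and $\RR_{\pi(\xi)}$ has fusion.
\end{lemma}
\begin{proof}
By induction, assume $(\star_\eta)$ for all $\eta<\xi$. Let $w_0\in\bar\RR_\xi$ be full, of length $\ell$. If $\dom w_0=\emptyset$, just raise the height. Otherwise, given $w_k$, apply Lemma~\ref{diagonal} with $n=\ell+k$ to the ample sets
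\[\{r\in\bar\RR_\eta\mid C_\eta(r)\not\s\beta^{w_k}\}\qquad(\eta\in\dom w_k).\]
Then raise the height above a witness for each of the $\rho$ relevant pairs $(\eta,z)$. By (a), the resulting $w_{k+1}\le^0w_k$ $(\ell+k)$-secures every $\eta\in\dom w_k$ above $\beta^{w_k}$. By Lemma~\ref{limit}, the $w_k$ have a full $\le^0$-lower bound $u$. Clearly $u\lhd w_0$. This proves $(\star_\xi)$.

Now let $D_t$ ($t<\rho$) be ample subsets of $\bar\RR_\xi$. Starting from any full condition, alternate $\omega$ times between $(\star_\xi)$ and Lemma~\ref{diagonal}, with $\eta_t=\xi$ and with $n$ increasing. Lemma~\ref{limit} gives a full lower bound $u$. Every stem $z$ for $u$ restricts to a stem for each earlier condition, so $u\cat z\in\bigcap_tD_t$. Thus $N$ satisfies that $\bar\RR_\xi$ has fusion, and we apply $\pi$.
\end{proof}

\begin{lemma}\label{closed}
Every $\lhd$-decreasing sequence in $\bar\RR_\xi$ of length less than $\rho^+$ has a $\lhd$-lower bound.
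\end{lemma}
\begin{proof}
By Lemma~\ref{mixing} and $(\star_\xi)$, a $\lesssim$-lower bound suffices. We may assume that the sequence $w_i=(p_i,q_i)$ has regular length $\gamma\le\rho$. Let $p$ be the union of the $p_i$, and $\ell:=\ell(p)$. If $\gamma<\rho$, shrink $p$ to force that the $q_i$ decrease, and use Lemma~\ref{limit}.

If $\gamma=\rho$, choose for each $y<\rho$ a shrinking $p^y$ of $p$ forcing that $\langle q_i\mid i\le y\rangle$ decreases. Let $p^*$ be given by Lemma~\ref{shrink}(2). For inaccessible $\nu<\rho$, put $q'_\nu:=\lim_{i<\nu}q_i$. Suppose that $p'\le p^*$ has length greater than $\ell$, and let $\nu$ be its $\nu_\ell$. Then $p'\le p^y$ for all $y<\nu$. By Lemma~\ref{limit}, $p'$ forces that $q'_\nu$ is a condition below $q_i$ for all $i<\nu$. Hence $(p^*,q'_{\dot\nu_\ell})$ is a condition, and it is $\lesssim w_i$ for every $i$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

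\subsection{Preparing the ground model}
The master conditions below are the usual ones for subcompactness; compare \cite{BTF,HU}.

\begin{lemma}\label{prepare}
Let $\kappa$ be measurable and subcompact. In some forcing extension preserving $\kappa^+$, all of the following hold.
\begin{enumerate}
\item $2^\alpha=\alpha^+$ for all infinite cardinals $\alpha\le\kappa^+$.
\item Let $\rho<\kappa$ be inaccessible, and let $\mathbb L$ be a $\rho^+$-closed poset of size $\rho^+$ with no minimal elements. Let $S:\mathbb L\to\mathcal P(\rho^+)$ assign larger sets to stronger conditions. If some condition forces $\bigcup_{w\in\dot G}S(w)$ to be stationary, then $\bigcup_{i<\rho^+}S(w_i)$ is stationary for some strictly decreasing sequence $\langle w_i\mid i<\rho^+\rangle$.
\item $\kappa$ is measurable and subcompact. It is reflectively subcompact if it was so in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
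Let $\langle\mathbb G_\alpha\mid\alpha\le\kappa\rangle$ be the Easton-support iteration that uses $\Add(\alpha^+,(2^\alpha)^+)$ whenever $\alpha<\kappa$ is an infinite cardinal in the extension by $\mathbb G_\alpha$. For Mahlo $\rho\le\kappa$, the poset $\mathbb G_\rho\s V_\rho$ is $\rho$-cc, and we regard $\mathbb K_\rho:=\mathbb G_\rho*\Add(\rho^+,1)$ as a subset of $H(\rho^+)$. Let $g*h$ be $\mathbb K_\kappa$-generic, and $V':=V[g*h]$.

Stage $\alpha$ forces $2^\alpha=\alpha^+$, and later stages add no subsets of $\alpha^+$. So $\gch$ holds in $V'$ up to and including $\kappa$. A final $\Add(\kappa^{++},1)$ gives (1) without adding subsets of $H(\kappa^+)$. It is therefore enough to verify (2) and (3) in $V'$.

For (2), by the chain condition we may assume that $\mathbb L$ and $S$ belong to a model $V_1$ given by $g\res\rho$ and a nonempty proper initial segment of the Cohen sets of stage $\rho$. A condition $w$ that forces stationarity over $V'$ does so over $V_1$. In $V_1$, the product of $\Add(\rho^+,1)$ with the part of $\mathbb L$ below $w$ is equivalent to $\Add(\rho^+,1)$. So the next Cohen set gives a $V_1$-generic filter containing $w$. The union of $S$ over this filter is stationary, and remains so after the remaining $\rho^+$-closed forcing. The filter is generated by a strictly decreasing $\rho^+$-sequence.

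For measurability, let $j:V\to M$ be a normal ultrapower. In $V'$, the poset $j(\mathbb G_\kappa)/g$ is $\kappa^+$-closed and has at most $|j(2^\kappa)|=\kappa^+$ dense sets in $M[g]$. So $j$ lifts to $V[g]$ inside $V'$. Since $h$ adds no $\kappa$-sequences, the derived ultrafilter is a measure in $V'$.

We turn to hulls. Let $X$ be a hull of $V$, with $\rho=\rho_X$ and $\pi=\pi_X$. Then $\pi$ lifts to a map $\pi^+$ from $H(\rho^+)^{V[g\res\rho]}=H(\rho^+)^{V'}$ to $H(\kappa^+)^{V'}$. Its range $X[g]$ is a hull of $V'$. Let $k_\rho$ be the first $\Add(\rho^+,1)$-generic of stage $\rho$. Let $m_X\in\mathbb K_\kappa$ be trivial on $\mathbb G_\kappa$, with last coordinate a name for $\bigcup\pi^+[k_\rho]$. Call $X$ \emph{active} if $m_X\in g*h$. We note two facts.
\begin{enumerate}
\item[(i)] Every $t\in\mathbb K_\kappa\cap X$ is compatible with $m_X$. Indeed, we can force the last coordinate of $\pi^{-1}(t)$ into $k_\rho$.
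\item[(ii)] If $X$ is active, then $\pi^{-1}[g*h]=(g\res\rho)*k_\rho$ is $\mathbb K_\rho$-generic over $V$. So if $\dot F$ names a function on $H(\kappa^+)$ and $X$ is elementary for the relation $t\Vdash\dot F(\dot u)=\dot v$, then $m_X$ forces $X[g]$ to be closed under $\dot F$.
\end{enumerate}

Let $I\in V$ be a normal ideal on the hulls. In $V'$, put $\cA\in I'$ iff some $\cB\in I$ contains every active $X$ with $X[g]\in\cA$. By (i) and density, $I'$ is proper. It clearly contains the sets $\{X\mid u\notin X\}$.

Suppose that $t\in g*h$ forces $\dot\cA_u\in I'$ for all $u$. For each $\mathbb G_\kappa$-name $\dot u\in H(\kappa^+)$, densely many $t'\le t$ decide a witness $\cB(\dot u,t')$. Now $I$-almost every $X$ contains $t$, is elementary for this system of dense sets, and avoids $\cB(\dot u,t')$ for all $\dot u,t'\in X$. If such an $X$ is active, then by (ii), $X[g]\notin\cA_u$ for all $u\in X[g]$. So $I'$ is normal, and $\kappa$ is subcompact in $V'$.

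Finally, let $I$ be a reflection ideal. Towards a contradiction, suppose that $t$ forces that $\dot\cA\notin I'$ and that $\cB$ witnesses $\Tr(\dot\cA)\in I'$. Let $\cA_0$ be the set of $Y$ for which some $t_Y\le t,m_Y$ forces $Y[g]\in\dot\cA$. Then $\cA_0\notin I$. Choose $X\in\Tr(\cA_0)\setminus\cB$ that contains $t$ and is closed under $Y\mapsto t_Y$. Write $\rho=\rho_X$ and $\pi=\pi_X$.

For $\bar Y\in\pi^{-1}[\cA_0]$, the condition $t_{\bar Y}:=\pi^{-1}(t_{\pi(\bar Y)})$ extends $\pi^{-1}(t)$ and $m_{\bar Y}$ in $\mathbb K_\rho$. Let $\dot{\mathcal S}$ name the set of $\bar Y[g\res\rho]$ with $t_{\bar Y}$ in the generic filter. By the stationarity of $\pi^{-1}[\cA_0]$ and (ii) at $\rho$, the condition $\pi^{-1}(t)$ does not force $\dot{\mathcal S}$ to be nonstationary. Let $\bar t\le\pi^{-1}(t)$ force it to be stationary. By (i), we may assume that $\pi(\bar t),m_X\in g*h$. Then $\mathcal S$ is stationary in $V[g\res\rho][k_\rho]$, and $\pi^+[\mathcal S]\s\cA$.

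We check that $\mathcal S$ remains stationary in $V'$. Each new function on $H(\rho^+)$ is added by a copy of $\Add(\rho^+,1)$. Given a condition $c$ and a name $\dot F$ for that poset, take $Y\in\mathcal S$ that contains $c$ and is elementary for the relation $c'\Vdash\dot F(u)=v$. Build a decreasing $\rho_Y^+$-sequence in $\Add(\rho_Y^+,1)$ whose images under $\pi_Y$ extend $c$ and decide $\dot F(u)$ for every $u\in Y$. The union of the images forces $Y$ to be closed under $\dot F$.

So $X$ is active and $X[g]\in\Tr(\cA)$, although $X\notin\cB$. This is a contradiction.
\end{proof}

\subsection{Finding the guards}
\begin{setup}
We work in the model of Lemma~\ref{prepare}, where Setup~\ref{short} is available. We treat two cases together.
\begin{itemize}
\item For the Main Theorem, $I$ is a reflection ideal, $m=0$, and $\Gamma$ is the set of all limit ordinals below $\mu$.
\item For Theorem~\ref{bounded}, $I$ is any normal ideal on the hulls, and $\Gamma:=E^\mu_{\le\aleph_m}\cup E^\mu_\kappa$.
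\end{itemize}
\end{setup}

\begin{theorem}\label{key}
For any choice of the names $\dot S_\xi$, the poset $\RR_\lambda$ has fusion.
\end{theorem}
\begin{proof}
Fix $Z\prec H(\Theta)$ of size $\mu$ that is closed under $\kappa$-sequences, includes $H(\mu)$, and contains the objects named in Setup~\ref{guards}. Fix a bijection $b:H(\mu)\to Z$. For $I$-almost every hull $X$, we have that $b[X]\prec Z$ contains those objects, $b[X]\cap H(\mu)=X$, and $b\circ u\in b[X]$ for each $\kappa$-sequence $u\in X$. We consider only such $X$.

Let $N_X$ be the transitive collapse of $b[X]$. The inverse of the collapse extends $\pi_X$, and we give it the same name. Every $\rho_X$-sequence from $N_X$ is the collapse of $b\circ\pi_X(\bar u)$ for some $\bar u\in H(\rho_X^+)$. So Setup~\ref{guards} holds for $\pi_X$.

Let $\xi\in Z$, $\xi\le\lambda$. Call $X$ \emph{good for $\xi$} if $\xi\in b[X]$ and every $\eta<\bar\xi:=\pi_X^{-1}(\xi)$ has a guard. Call $X$ \emph{excellent for $\xi$} if, moreover, the guards can be chosen so that the following holds: for every $\lhd$-decreasing sequence $\langle w_i\mid i<\rho_X^+\rangle$ in $\bar\RR_{\bar\xi}$, the conditions $\pi_X(w_i)$ have a $\lesssim$-lower bound in $\RR_\xi$.

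\begin{claim}
If almost every hull is good for $\xi$, then almost every hull is excellent for $\xi$.
\end{claim}
\begin{proof}
In the case of Theorem~\ref{bounded}, every good $X$ is excellent. Write $\pi_X(w_i)=(p_i,q_i)$, and shrink the union of the $p_i$ to a $p$ forcing that the $q_i$ decrease. The supremum of the heights has cofinality $\rho_X^+$, so it is not in $\Gamma$. Hence $(p,\lim_iq_i)$ is a condition, and it is a lower bound.

In the case of the Main Theorem, suppose that the set $\cA$ of hulls that are good but not excellent is not in $I$. Then there is a good $X\in\Tr(\cA)$. Fix guards for $X$, coded by the relation $\vec C:=\{(\eta,r,\gamma)\mid\gamma\in C_\eta(r)\}$. Using $b$, copy $(N_X,\in,\vec C)$ to a structure on $H(\rho_X^+)$. Since $X\in\Tr(\cA)$, we obtain $Y\in\cA\cap X$ such that
\[k:=\pi_X^{-1}\circ\pi_Y:(N_Y,\in,\vec C')\to(N_X,\in,\vec C)\]
is elementary, where $\vec C'$ is the pullback of $\vec C$.

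Being a system of guards is first-order in these structures, and $\lhd$ is definable in them. So $\vec C'$ is a system of guards for $Y$, and $k$ preserves $\lhd$. As $\rho_Y^+<\rho_X$, Lemma~\ref{closed} at $X$ gives a lower bound $w$ for the $k$-image of any $\lhd$-decreasing $\rho_Y^+$-sequence. Then $\pi_X(w)$ is a $\lesssim$-lower bound for its $\pi_Y$-image. So $Y$ is excellent, a contradiction.
\end{proof}

\begin{claim}
If $\xi<\lambda$ and $X$ is excellent for $\xi$, then $\bar\xi$ has a guard.
\end{claim}
\begin{proof}
Write $\rho=\rho_X$ and $\pi=\pi_X$. For a lower part $s$ of $N_X$, let $\mathbb L_s$ be the set of full conditions in $\bar\RR_{\bar\xi}$ with lower part $s$, with strict order $\lhd$. By Lemma~\ref{closed}, it is $\rho^+$-closed and has no minimal elements. For $w\in\mathbb L_s$, put
\[S(w):=\{\alpha\in E^{\rho^+}_{<\sigma(s)}\mid\text{some shrinking of $w$ forces }\alpha\in\dot S_{\bar\xi}\text{ in }N_X\}.\]
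These sets grow as $w$ gets stronger. We show that $\mathbb L_s$ forces $\bigcup_{w\in\dot G}S(w)$ to be nonstationary.

Otherwise, Lemma~\ref{prepare}(2) gives a $\lhd$-decreasing sequence $\langle w_i\mid i<\rho^+\rangle$ such that $S:=\bigcup_iS(w_i)$ is stationary. Let $r\in\RR_\xi$ be a $\lesssim$-lower bound for the $\pi(w_i)$. Its lower part is $\pi(s)=s$. Combining $\rho^+$ shrinkings, we may assume that $r\Vdash\pi[S]\s\dot S_\xi$.

Force with $\RR_\xi$ below $r$. By Lemmas \ref{fusion} and \ref{preserve}, each subset of $(\rho^+)^V$ is added by the product of $\mathbb B_s$ with a $\sigma(s)$-closed poset. By Fact~\ref{shelah}, and since $|\mathbb B_s|<\sigma(s)$, the ordinal $(\rho^+)^V$ keeps uncountable cofinality and $S$ remains stationary in it. The map $\alpha\mapsto\sup\pi[\alpha]$ is increasing and continuous, and agrees with $\pi$ on $S$. So $S_\xi$ reflects at $\sup\pi[\rho^+]$. This is downward absolute to the extension of $W_\xi$ by $\QQ_\xi$, contradicting the choice of $\dot S_\xi$.

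Let $\dot C_s$ be an $\mathbb L_s$-name for a club disjoint from $\bigcup_{w\in\dot G}S(w)$. For $r\in\bar\RR_{\bar\xi}$ with lower part $s$, put
\[C(r):=\{\gamma<\rho^+\mid\text{every $w\in\mathbb L_s$ with $w\lesssim r$ forces }\gamma\in\dot C_s\}.\]
This set is closed, and (a) is clear. By Lemma~\ref{mixing}, there is $w\in\mathbb L_s$ with $w\lesssim r$. Any $\alpha$ as in (c) belongs to $S(w)$, so it is not in $C(r)$. For (b), take $w'\lhd w$ forcing some $\gamma\ge\beta$ into $\dot C_s$. If $w''\lesssim w'$ is in $\mathbb L_s$, then every $u\lhd w''$ satisfies $u\lhd w'$. So $w''$ also forces $\gamma\in\dot C_s$. Thus $\gamma\in C(w')$.
\end{proof}

We now show, by induction on $\xi\in Z\cap(\lambda+1)$, that almost every hull is good for $\xi$. For each $\eta\in Z\cap\xi$, the induction hypothesis and the two claims show that $\pi_X^{-1}(\eta)$ has a guard for almost every $X$. By normality, almost every $X$ has this property for all $\eta\in b[X]\cap\xi$ at once, as required.

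In particular, some hull is good for $\lambda$. Lemma~\ref{fusion} completes the proof.
\end{proof}

\subsection{The final model}\label{final}
Fix $\psi:\lambda\to H(\lambda)$ taking each value cofinally often. Suppose that $\psi(\xi)$ is a set of triples $(\alpha,p,q)$, where $\alpha\in\Gamma$, $p\in\PP_\xi$, and $q$ is a term with $\dom q\s\xi$. It describes the set of $\alpha$ for which, for some such triple, $p\in G_\xi$ and the value of $q$ is in the $\QQ_\xi$-generic. Let $\dot S_\xi$ name this set if it is non-reflecting. In all other cases, let $\dot S_\xi$ name $\emptyset$.

\begin{proof}[Proof of the Main Theorem and of Theorem~\ref{bounded}]
Let $H$ be $\QQ_\lambda$-generic over $W_\lambda$, and put $H_\xi:=H\cap\QQ_\xi$. We show that $W:=W_\lambda[H]$ is as required.

As $\RR_\lambda$ projects to $\PP_\lambda*\QQ_\lambda$, Theorem~\ref{key} and Lemma~\ref{preserve} show that $\mu$ is regular in $W$, and that each bounded subset of $\kappa$ in $W$ is added by some $\mathbb B_s$. These finite products of L\'evy collapses preserve $\gch$ below $\kappa$. So the infinite cardinals of $W$ below $\kappa$ are $\aleph_0,\dots,\aleph_{m+1}$ and
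\[\nu_n,\ \nu_n^+,\ \tau_n,\ \tau_n^+,\ \dots,\ \tau_n^{+n+4}\qquad(n<\omega),\]
and $\gch$ holds at each of them. Therefore $\kappa=\aleph_\omega$ and $\mu=\aleph_{\omega+1}$. In the case of Theorem~\ref{bounded}, we also get $\Gamma=(E^\mu_{\le\aleph_m})^W$, because the $\mathbb B_s$ are $\aleph_{m+1}$-closed.

Let $\xi<\lambda$. Since $|\PP_\xi|\le\mu$ and $\mu$ stays regular, each subset of $\kappa$ in $W_\xi$ is decided by members of $G_\xi$ lying in a ground model set of size $\kappa$. Hence $2^\kappa=\mu$ in $W_\xi$, and $|\QQ_\xi|\le\mu$.

Given conditions $(\beta_\gamma,c_\gamma)\in\QQ_\lambda$ for $\gamma\in E^\lambda_\mu$, Fodor's lemma in $W_\lambda$ now gives $\gamma<\gamma'$ with $(\beta_\gamma,c_\gamma\res\gamma)=(\beta_{\gamma'},c_{\gamma'}\res\gamma')$ and $\dom c_\gamma\s\gamma'$. These two conditions are compatible. Together with Corollary~\ref{cc}, this shows that $\PP_\lambda*\QQ_\lambda$ is $\lambda$-cc. It has a dense subset of size $\lambda$, and it adds $\lambda$ many $\omega$-sequences from $\kappa$. So $2^{\aleph_\omega}=\lambda=\aleph_{\omega+2}$ in $W$.

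Finally, let $S\s\Gamma$ be non-reflecting in $W$. By the chain condition, $S$ is described by a set of at most $\mu$ triples. So for some $\xi<\lambda$, it is the set that $\psi(\xi)$ describes in $W_\xi[H_\xi]$.

This model has the same bounded subsets of $\kappa$ as $W$, and $\cf(\kappa)=\omega$ in both. Thus the two models agree on which $\delta<\mu$ have uncountable cofinality. Each such $\delta$ has a ground model club of order type less than $\kappa$, so they also agree on whether $S\cap\delta$ is stationary. Hence $S$ is non-reflecting in $W_\xi[H_\xi]$, and $S=S_\xi$.

The set $\bigcup\{c(\xi)\mid(\beta,c)\in H,\ \xi\in\dom c\}$ is closed and disjoint from $S$. It is unbounded, since any large successor ordinal can be appended to $c(\xi)$. So $S$ is nonstationary in $W$.
\end{proof}

\section{On the sharpness of the hypotheses}\label{sharp}

Schimmerling and Zeman \cite{SZ} proved that, in a Jensen extender model, $\square_\kappa$ holds unless $\kappa$ is subcompact. A $\square_\kappa$-sequence survives in any extension preserving $\kappa$ and $\kappa^+$, and yields there a non-reflecting stationary subset of every stationary set. So over such a model, the conclusion of Theorem~\ref{bounded} requires $\kappa$ to be subcompact, already for $m=0$.

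One might hope that the hypothesis of Theorem~\ref{bounded} gives the conclusion of the Main Theorem. It does not.

\begin{prop}
Let $\kappa$ be measurable and subcompact. Then $\kappa$ remains so in a forcing extension $V'$ with the following property: every outer model of $V'$ in which $(\kappa^+)^{V'}$ is regular has a non-reflecting stationary subset of that cardinal.
\end{prop}
\begin{proof}
By Lemma~\ref{prepare}, assume $\gch$ up to $\kappa^+$. For inaccessible $\alpha$, let $\mathbb H_\alpha$ consist of the functions $h:\beta+1\to\alpha+1$, for $\beta<\alpha^+$, such that each $\delta\le\beta$ of uncountable cofinality satisfies the following:
\begin{itemize}
\item $h$ omits the value $\alpha$ on a club in $\delta$;
\item if $h(\delta)<\alpha$, then $h$ is injective on a club in $\delta$;
\item if $\cf(\delta)$ is inaccessible, then $h(\delta)<\alpha$.
\end{itemize}
The order is end-extension. This poset is $(\alpha+1)$-strategically closed: at move $i<\alpha$ put the value $i$ on top, and at move $\alpha$ put $0$. So it adds a function $h_\alpha:\alpha^+\to\alpha+1$ with the three properties. Let $\mathbb H^*_\alpha$ be $\mathbb H_\alpha$ followed by shooting a club disjoint from $h_\alpha^{-1}\{\alpha\}$. The same strategy works for $\mathbb H_\alpha^*$, if each top point is also put into the club.

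Force with the Easton-support iteration of $\mathbb H^*_\rho$ over the inaccessible $\rho<\kappa$ that are not subcompact in $V$, getting $g$. Then force with $\mathbb H_\kappa$, getting $V'$.

In a normal ultrapower $M$, the cardinal $\kappa$ is subcompact, so the image of the iteration is trivial at $\kappa$. Its tail is strategically closed beyond $\kappa^+$, so an $M[g]$-generic for it can be built in $V[g]$ in $\kappa^+$ steps. Hence $\kappa$ is measurable in $V[g]$, and so in $V'$.

For subcompactness, fix a condition and a name $\dot F$ for a function on $H(\kappa^+)$. Take a hull $X$ that contains the condition and is elementary for the forcing relation for $\dot F$, with $\rho=\rho_X$ least possible. By minimality, $\rho$ is not subcompact. Lift $\pi=\pi_X$ to $\pi^+$ as in Lemma~\ref{prepare}. By extending the condition at stage $\rho$, we may assume that its last coordinate is the image of an initial segment of $h_\rho$.

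The union $h$ of the images of the initial segments of $h_\rho$ has domain $\delta:=\sup\pi[\rho^+]$. Let $\gamma$ be a limit point of the club added at stage $\rho$. If $\cf(\gamma)<\rho$, then $h(\sup\pi[\gamma])=\pi(h_\rho(\gamma))<\kappa$. If $\cf(\gamma)=\rho$, then $h(\sup\pi[\gamma])<\kappa$ by the third property. So $h\cup\{(\delta,\kappa)\}$ is a condition, and it forces the hull $X[g]$ to be closed under $\dot F$.

Now consider an outer model of $V'$ in which $\mu:=(\kappa^+)^{V'}$ is regular. The set $h_\kappa^{-1}\{\kappa\}$ is non-reflecting there. If it is stationary, we are done. Otherwise, let $C$ be a club disjoint from it. For some $\gamma<\kappa$, the set $C\cap h_\kappa^{-1}\{\gamma\}$ is stationary, and by the second property it is non-reflecting.
\end{proof}

We do not know whether reflective subcompactness is necessary for the conclusion of the Main Theorem over an extender model. The results of this section also say nothing about constructions of a different kind. For instance, Blue, Larson and Sargsyan \cite{BLS} obtain the failure of $\square_{\aleph_\omega}$ from less than a Woodin limit of Woodin cardinals by forcing over a model of determinacy. The exact consistency strength of Clauses (1)--(3) is not determined here.

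\end{document}
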